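\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4-2}
\usepackage{bm,tikz}

\begin{document}

\title{Power-law bounds on the dimensional crossover\\
of lattice bosons in slab geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study interacting lattice bosons in slabs of thickness $Z$ with open
boundaries, close to the three-dimensional Bose-Einstein condensation
temperature $T_c$. We use the quantum rotor model, which describes the
Bose-Hubbard model at large integer filling and contains the classical
$XY$ model. Finite-size scaling predicts that the planar correlation
length at $T_c$ is proportional to $Z$, and that the
Berezinskii-Kosterlitz-Thouless transition of the slab lies below $T_c$
by an amount proportional to $Z^{-1/\nu}$. We prove, without any scaling
hypothesis, that the correlation length at $T_c$ is at most of order
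$Z^{11}\ln^4 Z$, and that $1-T_{\rm BKT}/T_c$ is at least of order
$Z^{-12}/\ln^4 Z$. We also show that a slab can be critical only if the
bulk condensate fraction exceeds an inverse power of $Z$. The exponents
are not optimal. The proof connects many slabs to a common region, and
shows that they would violate the infrared bound if each of them were
nearly critical.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A three-dimensional (3D) Bose gas develops long-range phase coherence
below its Bose-Einstein condensation (BEC) temperature $T_c$. In a slab
of finite thickness $Z$ this order is destroyed by phase fluctuations.
The slab has instead a Berezinskii-Kosterlitz-Thouless (BKT)
transition~\cite{B,KT} at a temperature $T_{\rm BKT}(Z)$, below which the
planar correlations decay algebraically. The passage between the two
regimes has been studied in helium films~\cite{GKMD,NTSV}, in spin
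models~\cite{SM,Has}, and in models of atomic gases~\cite{DV,KLDP}.

Delfino and Vicari~\cite{DV} described this crossover by a transverse
finite-size scaling (TFSS) theory, following the classical theory of
films~\cite{Fisher,CF}. Its central predictions concern the planar
correlation length $\xi_Z$ and the shift of the transition,
\begin{equation}
\xi_Z(T_c)\sim Z,\qquad
\delta_{\rm BKT}\equiv 1-\frac{T_{\rm BKT}(Z)}{T_c}\sim Z^{-1/\nu},
\label{tfss}
\end{equation}
where $\nu\approx0.67$ is the exponent of the 3D $XY$ universality
class~\cite{CHPV}. They were checked numerically for hard-core bosons
with $Z\le13$~\cite{DV}, and for two-component spin models with
$Z\le32$~\cite{Has}. Their derivation assumes that a scaling limit exists.

Rigorous results are available on both sides of the crossover. The
two-dimensional $XY$ model has a BKT phase~\cite{FS,EL,AHPS}, and recent
preprints establish its critical exponent $1/4$ and its essential
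singularity~\cite{OAI}. In three dimensions, long-range order follows
from the infrared bound~\cite{FSS}. These results do not control how the
slab approaches the bulk. For percolation and the Ising model, the slab
critical points converge to the bulk one~\cite{GM,Bod}, and strict
inequalities between critical points follow from the method of Aizenman
and Grimmett~\cite{AG}. In a slab that method modifies configurations
across the whole thickness, so the gap it gives is exponentially small in
$Z$. Power-law bounds and scaling relations for the bulk 3D Ising model
have appeared very recently~\cite{I1,I2}; they concern one-component
spins. For 3D systems with U(1) symmetry we know of no earlier proof that
$\delta_{\rm BKT}$ is bounded below, or $\xi_Z(T_c)$ above, by any power
of $Z$.

In this paper we prove both statements for the quantum rotor model and
for the classical $XY$ model. We obtain
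\begin{equation}
\xi_Z(T_c)\le C Z^{11}\ln^4(2Z),\quad
\delta_{\rm BKT}\ge \frac{c}{Z^{12}\ln^4(2Z)}
\label{main}
\end{equation}
for every $Z$. The exponents are far from those of Eq.~(\ref{tfss}), and
we do not prove an upper bound on $\delta_{\rm BKT}$.

The difficulty is that the standard estimates just fail to conflict. If a
slab is critical, the Simon-Lieb inequality~\cite{Simon,Lieb,Riv} forces
correlations of size at least $1/(Zr)$ at distance $r$. At $T_c$ the
infrared bound allows correlations of size $1/r$. We close this gap by
placing many slabs in parallel and joining them through two small
regions. Each slab is correlated with these regions, while different
slabs remain almost independent. Reflection positivity then forces their
contributions to add, until the infrared bound is exceeded. The
inequalities that we use are classical. The closest earlier combination
of reflections with the Simon-Lieb and infrared bounds that we know is
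that of Duminil-Copin and Panis~\cite{DCP}, who derived lower bounds on
bulk Ising correlations. The construction with parallel slabs appears to
be new.

The paper is organized as follows. Section~\ref{model} defines the model,
and Sec.~\ref{results} states the results. Section~\ref{ineq} collects
the correlation inequalities, which are applied in Sec.~\ref{proof}. We
conclude in Sec.~\ref{summary}. The Appendix proves two known
inequalities in the form needed here.

\section{The quantum rotor model in slab geometries}
\label{model}

For a finite set $\Lambda\subset\mathbb Z^3$ we consider the Hamiltonian
\begin{equation}
H_\Lambda=\frac U2\sum_{x\in\Lambda}n_x^2
-J\sum_{\langle xy\rangle\subset\Lambda}\cos(\theta_x-\theta_y),
\label{ham}
\end{equation}
where $n_x=-i\partial/\partial\theta_x$, $J>0$ and $U\ge0$. The second sum
runs over all nearest-neighbor bonds with both ends in $\Lambda$, so the
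boundaries are open. This is the phase description of the Bose-Hubbard
model at large integer filling~\cite{FWGF}. By $U=0$ we mean the classical
$XY$ model. The one-particle correlation function is
\begin{equation}
g_\Lambda(x,y)=\langle e^{i\theta_x}e^{-i\theta_y}\rangle_\Lambda .
\end{equation}
It increases with $\Lambda$ (see Sec.~\ref{ineq}), and for infinite sets
it is defined by the limit. We write $\|x\|=\max_i|x_i|$, and $u\sim v$
for nearest neighbors.

The bulk condensate fraction is defined on periodic $L^3$ lattices with
$L$ even,
\begin{equation}
n_0(T)=\liminf_{L\to\infty}\frac1{L^3}\sum_x g_{\rm per}(0,x),
\end{equation}
and $T_c=\sup\{T:n_0(T)>0\}$. When discussing $T_c$ we assume that it is
positive. This holds for $U=0$~\cite{FSS} and for small
$U/J$~\cite{DLP,PK}.

The slab of thickness $Z$ is
\begin{equation}
\mathcal S=\{x\in\mathbb Z^3:\ 0\le x_3\le Z-1\}.
\end{equation}
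Its exponential correlation length and planar susceptibility are
\begin{align}
\xi_Z^{-1}&=\liminf_{r\to\infty}
\Big[-\frac1r\ln\max_{\|x-y\|=r}g_{\mathcal S}(x,y)\Big],\\
\chi_Z&=\max_{x\in\mathcal S}\sum_{y:\,y_3=x_3}g_{\mathcal S}(x,y).
\end{align}
We set $T_{\rm BKT}(Z)=\sup\{T:\xi_Z(T)=\infty\}$, or zero if there is no
such $T$. Any phase with algebraic correlations lies at or below this
temperature.

For $T>3J$ correlations decay exponentially on every lattice considered
here, see Eq.~(\ref{onesite}). We therefore fix an arbitrary $T_0>0$ and
work in the range $T_0\le T\le4J$. The letters $c$ and $C$ denote positive
constants that depend only on $U/J$ and $T_0/J$, and may change from line
to line.

\section{Bounds on the dimensional crossover}
\label{results}

\subsection{Slabs of a weakly condensed system}

Our main result says that a slab is disordered, on a scale polynomial in
its thickness, unless the bulk has an appreciable condensate.

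\medskip
\noindent\textbf{Theorem.} \emph{For each $Z\ge1$ there is an integer
\begin{equation}
R=R(Z)\le CZ^{11}\ln^4(2Z)
\label{Rbound}
\end{equation}
with the following property. If $T_0\le T\le4J$ and $n_0(T)\le1/R$, then
at temperature $T$
\begin{equation}
g_{\mathcal S}(x,y)\le\frac{C}{1+\|x-y\|}\,e^{-\|x-y\|/(2R)}.
\label{decay}
\end{equation}
Moreover,
\begin{equation}
\xi_Z(T')\le4R\quad\text{for}\quad
1-\frac{c}{ZR}\le\frac{T'}{T}\le1 .
\label{stable}
\end{equation}}

\subsection{Consequences near the BEC transition}

Take $T_0<T_c$. The theorem applies to every $T\in(T_c,4J]$, since
$n_0=0$ there. The intervals in Eq.~(\ref{stable}) then cover all
temperatures up to $4J$ that exceed $T_c[1-c/(ZR)]$. Hence
\begin{equation}
\delta_{\rm BKT}(Z)\ge\frac{c}{Z^{12}\ln^4(2Z)} .
\label{shift}
\end{equation}
In particular $T_{\rm BKT}(Z)<T_c$ for every $Z$.

The temperature $T_c$ itself lies in these intervals, so
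$\xi_Z(T_c)\le4R$. Together with a simpler lower bound, derived in
Sec.~\ref{lower}, this gives for $Z\ge3$
\begin{equation}
\frac{cZ}{\ln(2Z)}\le\xi_Z(T_c)\le CZ^{11}\ln^4(2Z).
\label{xibounds}
\end{equation}
Thus $\ln\xi_Z(T_c)$ is comparable to $\ln Z$. Finite-volume correlations
are continuous in $T$, so Eq.~(\ref{decay}) also holds at $T_c$. Summing
it over a plane gives
\begin{equation}
\chi_Z(T_c)\le CZ^{11}\ln^4(2Z),
\end{equation}
to be compared with the TFSS prediction $Z^{1-\eta}$, where
$\eta\approx0.04$~\cite{DV}.

The theorem can also be read in the opposite direction. If
$T_{\rm BKT}(Z)\ge T_0$, then Eq.~(\ref{stable}) cannot hold at
$T=T_{\rm BKT}(Z)$. Therefore
\begin{equation}
n_0\big(T_{\rm BKT}(Z)\big)\ge\frac{c}{Z^{11}\ln^4(2Z)} .
\label{cond}
\end{equation}
For $U=0$ this applies to all $Z$, because
$T_{\rm BKT}(Z)\ge T_{\rm BKT}(1)>0$~\cite{FS}.

Finally, all the upper bounds on correlations survive if some couplings
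are reduced. In particular Eq.~(\ref{shift}), with $Z=2\ell+1$, holds for
a soft confinement in which the coupling is at most $J$ and vanishes for
$|x_3|>\ell$.

\section{Correlation inequalities}
\label{ineq}

We use the path-integral representation, with imaginary time rescaled to
$\tau\in[0,1]$. Each $\theta_x(\tau)$ is a periodic Brownian path on the
circle, with variance $\alpha=U/T$ per unit time. The paths are weighted by
\begin{equation}
\exp\Big[\sum_{\langle xy\rangle}K_{xy}\int_0^1 d\tau\,
\cos\big(\theta_x(\tau)-\theta_y(\tau)\big)\Big],
\end{equation}
with $K_{xy}=K\equiv J/T$ unless stated otherwise. For $U=0$ the paths are
constant. We define $S_x(\tau)=e^{i\theta_x(\tau)}$ and
\begin{equation}
\psi_x=\int_0^1 d\tau\,S_x(\tau),\qquad
G_\Lambda(x,y)=\langle\psi_x\bar\psi_y\rangle_\Lambda .
\end{equation}
The function $G$ is real and symmetric, and $|\psi_x|\le1$.

This measure is the limit $p\to\infty$ of classical $XY$ models on
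$\Lambda\times\mathbb Z_p$, with spatial couplings $K_{xy}/p$ and temporal
couplings $p/\alpha$. Inequalities for classical $XY$ ferromagnets
therefore carry over. We need four of them.

\emph{(A) Ginibre inequality}~\cite{Ginibre}. The expectation of any
product of the variables $S_x(\tau)$ and $\bar S_x(\tau)$ is nonnegative.
It is nondecreasing in each $K_{xy}$, hence in $\Lambda$, and
nonincreasing in $\alpha$.

\emph{(B) Simon-Lieb inequality}~\cite{Simon,Lieb,Riv,BFS}. Let $G$ and
$G'$ correspond to couplings $K_{uv}\ge K'_{uv}\ge0$ and to the same
$\alpha$. Then
\begin{align}
G(x,y)\le{}&G'(x,y)\nonumber\\
&+\frac12\sum_{(u,v)}(K_{uv}-K'_{uv})\,G'(x,u)\,G(v,y),
\label{lieb}
\end{align}
where the sum is over ordered pairs. Removing the bonds at a single site
gives, for $x\ne y$,
\begin{equation}
\max\{g(x,y),G(x,y)\}\le\frac K2\sum_{v\sim x}G(v,y).
\label{onesite}
\end{equation}
Both are proved in the Appendix. Iterating Eq.~(\ref{onesite}) gives
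exponential decay when $3K<1$.

\emph{(C) Reflection positivity}~\cite{FILS}. Let $\sigma$ be the
reflection in a plane $x_1=k$ or $x_1+x_3=k$, with $k$ an integer, and let
$\sigma\Lambda=\Lambda$. Suppose that $F$ depends on the paths on one side
of the plane, and $F_0$ on the paths in the plane. Then
\begin{equation}
|\langle F\bar F_0\rangle_\Lambda|^2\le
\langle F\,\overline{\sigma F}\rangle_\Lambda\,
\langle|F_0|^2\rangle_\Lambda .
\label{rp}
\end{equation}
Indeed, no bond joins the two open half-spaces, so they are independent
given the paths in the plane. If $E$ is the conditional expectation of $F$
given these paths, then
$\langle F\overline{\sigma F}\rangle=\langle|E|^2\rangle$ and
$\langle F\bar F_0\rangle=\langle E\bar F_0\rangle$. Equation~(\ref{rp}) is
the Cauchy-Schwarz inequality.

\emph{(D) Infrared bound.} For every $\Lambda\subset\mathbb Z^3$,
\begin{equation}
G_\Lambda(x,y)\le n_0(T)+\frac{C}{1+\|x-y\|}.
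\label{ir}
\end{equation}
We recall the standard derivation~\cite{FSS,Sokal}. Gaussian domination
holds for any single-site measure, so each temporal ring can be treated as
one spin. On the periodic lattice it gives
\begin{equation}
\widehat G_{\rm per}(k)\le\frac1{K\sum_i(1-\cos k_i)},\qquad k\ne0 .
\end{equation}
The zero mode satisfies $\widehat G_{\rm per}(0)\le\sum_xg_{\rm per}(0,x)$
by Jensen's inequality. The 3D lattice Green function is
$O(1/(1+\|x\|))$. Using (A), we obtain for a cube $\Delta$ of side $r$
\begin{equation}
r^{-6}\sum_{x,x'\in\Delta}G_{\mathbb Z^3}(x,x')\le n_0+\frac{C}{Kr}.
\label{cube}
\end{equation}
The Messager--Miracle-Sol\'e inequality~\cite{MMS,MMP} (see the Appendix)
implies
\begin{equation}
G_{\mathbb Z^3}(0,y)\le G_{\mathbb Z^3}(0,x)\quad\text{if}\quad
\|y\|\ge\sum_i|x_i| .
\label{mms}
\end{equation}
Taking $r=\lfloor\|y\|/3\rfloor$ in Eq.~(\ref{cube}) proves
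Eq.~(\ref{ir}). For $\|y\|<3$ it follows from $G\le1$.

\section{Proof of the bounds}
\label{proof}

\subsection{Length scales and finite-size criterion}

Let $\lambda=\ln(2Z)$, and let $B\ge10$ be a constant to be fixed in
Sec.~\ref{upper}. Until then, $c$ and $C$ do not depend on $B$. We set
\begin{equation}
\begin{gathered}
N=\lceil BZ^6\lambda^3\rceil,\qquad w=N(Z+1),\\
R=w\,\lceil BZ^4\lambda\rceil .
\end{gathered}
\label{scales}
\end{equation}
Here $N$ will be the number of slabs, $w$ the size of the regions that
join them, and $R$ the planar size of each slab. We have $w\ge2Z$,
$R\ge7w$, and
\begin{equation}
\ln w\le\ln R\le C\lambda\ln B .
\label{logs}
\end{equation}

Assume $n_0\le1/R$. All the sets used in Secs.~\ref{edge}--\ref{upper}
have diameter at most $6R$. In each of them Eq.~(\ref{ir}) gives
\begin{equation}
G(x,y)\le\frac{C}{1+\|x-y\|}.
\label{ir2}
\end{equation}
Let $F$ be the sum of $\psi_x$ over a straight segment of $m\ge2$ sites in
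such a set. Then
\begin{align}
\langle|F|^2\rangle&\le Cm\ln m,\label{seg1}\\
\langle F\bar\psi_u\rangle&\le C
\quad\text{if $u$ is at distance}\ge R/2 .\label{seg2}
\end{align}

We apply the finite-size criterion of Simon and Lieb, in the form used in
Refs.~\cite{DCT,EL}, to a box with beveled edges,
\begin{equation}
P=\{x\in\mathcal S:\ \max(|x_1|,|x_2|)+x_3<R\}.
\end{equation}
For the points $a_h=(0,0,h)$, $0\le h\le Z-1$, we define
\begin{equation}
\varphi_h=\frac K2\sum_{u\in P}\ \sum_{v\in\mathcal S\setminus P,\ v\sim u}
G_P(a_h,u).
\end{equation}

\noindent\textbf{Proposition.} \emph{If $B$ is large enough and
$n_0\le1/R$, then $\varphi_h\le1/2$ for all $h$.}
\medskip

To prove it, we suppose that $\varphi_h>1/2$ for some $h$, and derive a
contradiction in the next four subsections. The geometry is shown in
Fig.~\ref{fig}.

\begin{figure}
\begin{tikzpicture}[scale=0.6,font=\small]
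\draw[fill=black!15] (-2.4,0)--(2.3,0)--(1.9,0.4)--(-2,0.4)--cycle;
\draw[fill=black!15] (2.4,0.1)--(2.4,4.8)--(2,4.4)--(2,0.5)--cycle;
\draw[dashed] (0.9,1.5)--(2.9,-0.5);
\fill (2.2,0.2) circle (0.09);
\fill (0,0.2) circle (0.09);
\fill (2.2,2.4) circle (0.09);
\node at (0,-0.45) {$M$};
\node at (3,0.35) {$W$};
\node at (3,2.4) {$M'$};
\node at (0.7,1.85) {$\Pi$};
\node at (-1.4,0.85) {$\Sigma$};
\node at (1.3,3.7) {$\sigma\Sigma$};
\node at (-2,4.2) {(a)};
\begin{scope}[xshift=7cm]
\foreach \y in {0,0.5,1,1.5}{
\draw[fill=black!15] (-2.4,\y)--(2.4,\y)--(2,{\y+0.4})--(-2,{\y+0.4})--cycle;
\fill (0,{\y+0.2}) circle (0.09);}
\draw[fill=black!45] (2,0) rectangle (2.4,2);
\draw[fill=black!45] (-2.4,0) rectangle (-2,2);
\draw[dashed] (0,-0.5)--(0,2.6);
\node at (2.2,2.45) {$Q$};
\node at (-2.2,2.45) {$\rho Q$};
\node at (0.6,-0.45) {$M_j$};
\node at (-2,4.2) {(b)};
\end{scope}
\end{tikzpicture}
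\caption{Sections in the $(x_1,x_3)$ plane, not to scale. (a) The bent
slab $\mathcal B$. (b) The comb $\mathcal C$. Along $x_2$ the slabs have
half-width $3R$, while the contact $W$ and the regions $Q$ and $\rho Q$
have half-width $w$. Dashed lines are mirror planes.}
\label{fig}
\end{figure}

\subsection{Correlations at the edge of a slab}
\label{edge}

Every site $v$ that contributes to $\varphi_h$ lies on one of the four
planes $\pm x_1+x_3=R$, $\pm x_2+x_3=R$. By symmetry, the sites on the
plane
\begin{equation}
\Pi=\{x_1+x_3=R\}
\end{equation}
contribute at least $1/8$. They have the form $v_{s,t}=(R-s,t,s)$, with
$0\le s\le Z-1$ and $|t|\le R$. Each has at most two neighbors in $P$.

Let us attach one such site $v$ to $P$. Write the weight of the new bonds
as $e^V$, with $|V|\le2K$, and let $\langle\cdot\rangle_0$ be the
expectation with $v$ decoupled. By (A), all terms in the expansion of
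$\langle\psi_{a_h}\bar\psi_ve^V\rangle_0$ in powers of $V$ are nonnegative.
Keeping the linear term, and using $\langle e^V\rangle_0\le e^{2K}$, we get
\begin{equation}
G_{P\cup\{v\}}(a_h,v)\ge e^{-2K}G_{\{v\}}(v,v)\,
\frac K2\sum_{u\in P,\,u\sim v}G_P(a_h,u).
\end{equation}
The single-rotor factor $G_{\{v\}}(v,v)$ is at least its value at
$\alpha=U/T_0$, which is positive. Hence there is a height $s$ such that
\begin{equation}
\sum_{|t|\le R}G_{P\cup\{v_{s,t}\}}(a_h,v_{s,t})\ge\frac cZ .
\label{height}
\end{equation}

We fix this $s$, and introduce a longer piece of slab and a line variable
at its center,
\begin{align}
\Sigma&=\{x\in\mathcal S:\ |x_1|+x_3<R,\ |x_2|\le3R\},\\
M&=\sum_{|t|\le2R}\psi_{(0,t,h)} .
\end{align}
Let $v=v_{s,t_0}$ with $|t_0|\le R$. Translate the term $t$ of
Eq.~(\ref{height}) by $t_0-t$ along $x_2$. The translate of $P$ lies in
$\Sigma$, the site $v_{s,t}$ moves to $v$, and $a_h$ moves to a site of
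$M$. Different $t$ give different sites of $M$. By (A),
\begin{equation}
\langle M\bar\psi_v\rangle_{\Sigma\cup\{v\}}\ge\frac cZ .
\label{edgebound}
\end{equation}

\subsection{Bending a slab}

The reflection in $\Pi$ is $\sigma(x)=(R-x_3,\,x_2,\,R-x_1)$. It maps
$\Sigma$ to a piece of a vertical slab, with
\begin{equation}
\sigma\Sigma\subset\{R-Z<x_1\le R,\ x_3>0\}.
\label{vertical}
\end{equation}
The sets $\Sigma$ and $\sigma\Sigma$ lie strictly on opposite sides of
$\Pi$, so no bond joins them. We connect them through a short segment of
$\Pi$,
\begin{equation}
W=\{v_{s,t}:|t|\le w\},\qquad
\mathcal B=\Sigma\cup W\cup\sigma\Sigma .
\end{equation}

Let $F_0=\sum_{v\in W}\psi_v$, and let $M'=\sigma M$, which is supported
at height $x_3=R$. Equation~(\ref{edgebound}) and (A) give
$\langle M\bar F_0\rangle_{\mathcal B}\ge cw/Z$. Equation~(\ref{seg1})
gives $\langle|F_0|^2\rangle_{\mathcal B}\le Cw\ln w$. By (C),
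\begin{equation}
\langle M\bar M'\rangle_{\mathcal B}\ge\frac{cw}{Z^2\ln w}.
\label{bent}
\end{equation}

\subsection{Lower bound for a comb of slabs}

For $0\le j<N$, let $\Sigma_j$, $W_j$, $\mathcal B_j$, $M_j$ and $M'_j$ be
the translates of $\Sigma$, $W$, $\mathcal B$, $M$ and $M'$ by $j(Z+1)$
along $x_3$. Consecutive sets $\Sigma_j$ are separated by an empty layer,
and all of them lie in $0\le x_3\le w-2$. We join them through the region
\begin{equation}
Q=\{R-Z<x_1\le R,\ |x_2|\le w,\ 0\le x_3\le w\}
\end{equation}
and its image under the reflection $\rho:x_1\mapsto-x_1$. The result is
the $\rho$-invariant comb
\begin{equation}
\mathcal C=Q\cup\rho Q\cup\bigcup_{j<N}\Sigma_j .
\end{equation}
The quantity that we shall bound from both sides is
\begin{equation}
\mu=\max_{u\in Q}\langle\mathcal M\bar\psi_u\rangle_{\mathcal C},
\qquad \mathcal M=\sum_{j<N}M_j .
\end{equation}

Let $O_j$ be the part of the vertical arm of $\mathcal B_j$ that lies
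outside $Q$, and let $I_j=\mathcal B_j\setminus O_j$. Since
$W_j\subset Q$, we have $I_j\subset\Sigma_j\cup Q\subset\mathcal C$. The
variable $M_j$ is supported in $I_j$, and $M'_j$ in $O_j$.

Consider a bond from $u\in I_j$ to $v\in O_j$. No bond joins $\Sigma_j$ to
the vertical arm, so $u\in Q$. By Eq.~(\ref{vertical}), the bond leaves
$Q$ through a side or through the top. Thus $u$ belongs to the rim
\begin{equation}
\Gamma=\{u\in Q:\ |u_2|=w\ \text{or}\ u_3=w\}.
\end{equation}
This set does not depend on $j$ and has at most $CZw$ sites. Moreover
$v_3\le w+1$, so $v$ is at distance at least $R/2$ from the support of
$M'_j$.

We apply (B) in $\mathcal B_j$, removing the bonds between $I_j$ and $O_j$:
\begin{align}
\langle M_j\bar M'_j\rangle_{\mathcal B_j}
&\le\frac K2\sum_{\substack{u\in I_j,\ v\in O_j\\ u\sim v}}
\langle M_j\bar\psi_u\rangle_{I_j}
\langle\psi_v\bar M'_j\rangle_{\mathcal B_j}\nonumber\\
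&\le C\sum_{u\in\Gamma}\langle M_j\bar\psi_u\rangle_{\mathcal C}.
\end{align}
The second line uses Eq.~(\ref{seg2}) and (A). The left side obeys
Eq.~(\ref{bent}). Summing over $j$ gives
$cNw/(Z^2\ln w)\le CZw\mu$, that is,
\begin{equation}
\mu\ge\frac{cN}{Z^3\ln w}.
\label{mulow}
\end{equation}

\subsection{Upper bound for the comb}
\label{upper}

The variable $\mathcal M$ is supported on the mirror plane $x_1=0$. For
$u\in Q$ we have $\|u-\rho u\|\ge R$. Hence (C) and Eq.~(\ref{ir2}) give
\begin{equation}
\mu^2\le\max_{u\in Q}G_{\mathcal C}(u,\rho u)\,
\langle|\mathcal M|^2\rangle_{\mathcal C}
\le\frac CR\,\langle|\mathcal M|^2\rangle_{\mathcal C}.
\label{bessel}
\end{equation}

To estimate the last factor, we apply (B) in $\mathcal C$ and remove all
bonds with an end in $Q\cup\rho Q$. This decouples the sets
$\Sigma'_j=\Sigma_j\setminus(Q\cup\rho Q)$ from one another. We obtain
\begin{align}
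\langle M_j\bar{\mathcal M}\rangle_{\mathcal C}\le{}&
\langle|M_j|^2\rangle_{\Sigma'_j}\nonumber\\
&+\frac K2\sum_{\substack{u\in\Sigma'_j,\ v\in Q\cup\rho Q\\ u\sim v}}
\langle M_j\bar\psi_u\rangle_{\Sigma'_j}
\langle\psi_v\bar{\mathcal M}\rangle_{\mathcal C}.
\end{align}
The first term is at most $CR\ln R$, by Eq.~(\ref{seg1}). The bonds in the
sum are horizontal, and there are at most $Cw$ of them in each of the $Z$
layers. For each of them $|u_1|\ge R-Z\ge R/2$, so the first factor is
bounded by Eq.~(\ref{seg2}). The second factor is at most $\mu$, by the
symmetry under $\rho$. Summing over $j$,
\begin{equation}
\langle|\mathcal M|^2\rangle_{\mathcal C}\le CN\,(R\ln R+Zw\mu).
\end{equation}
We insert this in Eq.~(\ref{bessel}) and solve the quadratic inequality:
\begin{equation}
\mu\le C\sqrt{N\ln R}+\frac{CNZw}{R}.
\label{muup}
\end{equation}

The lower bound (\ref{mulow}) is linear in $N$. The upper bound grows only
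as $\sqrt N$, apart from a term that is small when $w\ll R$. Comparing
them, and using Eqs.~(\ref{scales}) and (\ref{logs}), we find
\begin{align}
1&\le CZ^3\ln w\left(\sqrt{\frac{\ln R}{N}}+\frac{Zw}{R}\right)\nonumber\\
&\le C\left(\frac{(\ln B)^{3/2}}{B^{1/2}}+\frac{\ln B}{B}\right).
\end{align}
The constant does not depend on $Z$, $T$ or $B$. We fix $B$ so large that
the right side is less than one. This contradiction proves the
proposition, and with this $B$ the length $R$ satisfies
Eq.~(\ref{Rbound}).

\subsection{Exponential decay and shift of the transition}

Let $x,y\in\mathcal S$ with $\|x-y\|\ge R$. The horizontal translate of
$P$ whose axis passes through $x$ does not contain $y$. We remove the
bonds that leave it, apply (B), and take the infinite-volume limit. The
proposition gives
\begin{equation}
G_{\mathcal S}(x,y)\le\frac12\max_{\|v-x\|\le R}G_{\mathcal S}(v,y).
\end{equation}
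Let $m(r)$ be the supremum of $G_{\mathcal S}(x,y)$ over $\|x-y\|\ge r$.
Then $m(r+R)\le m(r)/2$, and $m(R)\le C/R$ by Eq.~(\ref{ir}). For $r\ge R$
it follows that
\begin{equation}
m(r)\le\frac CR\,2^{-r/R}\le\frac Cr\,e^{-r/(2R)} .
\end{equation}
For $r<R$ we use Eq.~(\ref{ir2}). This proves Eq.~(\ref{decay}) for $G$,
and Eq.~(\ref{onesite}) transfers it to $g$.

Now lower the temperature to $T'\le T$. Both $K$ and $\alpha$ increase. By
(A), the new correlation function is at most $G_1$, the one with coupling
$K_1=J/T'$ and the original $\alpha$. For a finite
$\Lambda\subset\mathcal S$ define
\begin{equation}
X[G]=\max_{x\in\Lambda}\sum_{y\in\Lambda}
G(x,y)\,e^{\|x-y\|/(4R)} .
\end{equation}
At most $CZ(1+r)$ sites of $\mathcal S$ lie at distance $r$ from a given
site. The decay just proved therefore gives $X[G]\le CZR$. By (B) and the
triangle inequality,
\begin{equation}
X[G_1]\le X[G]+3e^{1/(4R)}(K_1-K)\,X[G]\,X[G_1].
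\end{equation}
Since $X[G_1]$ is finite, we conclude that $X[G_1]\le2X[G]$ whenever
$K_1-K\le c/(ZR)$. This bound is uniform in $\Lambda$, so
\begin{equation}
G_1(x,y)\le CZR\,e^{-\|x-y\|/(4R)}
\end{equation}
in the whole slab. Together with Eq.~(\ref{onesite}) this gives
Eq.~(\ref{stable}), and completes the proof of the theorem.

\subsection{Lower bound on the correlation length}
\label{lower}

The first inequality in Eq.~(\ref{xibounds}) follows from the usual
argument of Simon and Lieb~\cite{Simon,Lieb}. Let
$r=\lfloor(Z-1)/2\rfloor\ge1$, and let $\Delta\subset\mathcal S$ be the
cube of radius $r$ centered at $x=(0,0,r)$. At $T_c$,
\begin{equation}
\frac K2\sum_{u\in\Delta}\ \sum_{v\in\mathbb Z^3\setminus\Delta,\ v\sim u}
G_\Delta(x,u)\ge1 .
\end{equation}
Otherwise the sum would be less than one in a neighborhood of $T_c$. Then
(B) would give exponential decay on periodic lattices, and $n_0$ would
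vanish in that neighborhood, contrary to the definition of $T_c$.

By symmetry, some $u\in\Delta$ with $u_1=r$ has $G_\Delta(x,u)\ge c/r^2$.
Let $e_1$ be the unit vector along $x_1$. We use (C) in symmetric boxes
that exhaust $\mathcal S$, with $F=S_x(0)$. The choices $F_0=\psi_u$ and
$F_0=S_{x+ke_1}(0)$ give
\begin{align}
g_{\mathcal S}(x,x+2re_1)&\ge(c/r^2)^2,\\
g_{\mathcal S}(x,x+2ke_1)&\ge g_{\mathcal S}(x,x+ke_1)^2 .
\end{align}
Hence $g_{\mathcal S}(x,x+2^nre_1)\ge(c/r^2)^{2^n}$ for all $n\ge1$, and
$\xi_Z^{-1}\le r^{-1}\ln(r^2/c)$.

\section{Summary}
\label{summary}

We have proved power-law bounds on the dimensional crossover of the
quantum rotor and classical $XY$ models in slabs with open boundaries. At
the bulk BEC temperature, the planar correlation length lies between two
powers of the thickness. The BKT temperature stays below $T_c$ by at least
an inverse power of the thickness, and the bulk condensate fraction at the
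BKT point obeys a similar bound. These statements hold for every
thickness, with the restrictions stated in Sec.~\ref{results}, and do not
assume that critical exponents or scaling functions exist. They exclude
exponential and stretched-exponential alternatives to the power laws of
Ref.~\cite{DV}.

The full TFSS predictions are not proved here. Our exponents are large
because the lower bound (\ref{edgebound}) and the infrared bound differ by
a factor $Z$, which is lost several times. The sharp law
$\xi_Z(T_c)\sim Z$ would require a comparison without this loss. The proof
also relies on monotonicity in the couplings and on reflections through
sites. It therefore does not cover the hard-core model simulated in
Ref.~\cite{DV}, or a trapping potential coupled to the density.

\appendix

\section{Two inequalities for the $XY$ model}

We consider a classical $XY$ model on a finite graph, with weight
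$\exp(\frac12\sum_{(u,v)}K_{uv}\bar S_uS_v)$ and $K_{uv}=K_{vu}\ge0$.

\subsection{The Simon-Lieb inequality}

We follow the random-walk method of Brydges, Fr\"ohlich and
Spencer~\cite{BFS}. For $t=(t_x)$ with $t_x\ge0$, let $\mathcal Z_t[F]$ be
the unnormalized expectation of $F$ when each $S_x$ is uniform on the
circle $|S_x|^2=1-t_x$. We set it to zero if some $t_x>1$, and write
$\mathcal Z_t=\mathcal Z_t[1]$.

For a single spin, the average of $Sf(S,\bar S)$ on the circle $|S|^2=a$
equals the integral over $b\in[0,a]$ of the average of
$\partial f/\partial\bar S$ on the circle $|S|^2=b$. This is checked on
monomials. It implies
\begin{align}
\mathcal Z_t[S_x\bar S_y]=\int_0^\infty ds\,\Big(&
\delta_{xy}\,\mathcal Z_{t+s1_x}\nonumber\\
&+\sum_v\frac{K_{xv}}2\,\mathcal Z_{t+s1_x}[S_v\bar S_y]\Big),
\end{align}
where $1_x$ is the indicator of the site $x$. Iteration gives
\begin{equation}
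\mathcal Z_t[S_x\bar S_y]=\sum_{\omega:x\to y}\
\prod_{(u,v)\in\omega}\frac{K_{uv}}2
\int d\nu_\omega(t')\,\mathcal Z_{t+t'} .
\label{walk}
\end{equation}
Here $\nu_\omega$ assigns a time with Lebesgue measure to each visit of
the walk $\omega$, and $t'_z$ is the total time at $z$. The series
converges because the total time is bounded by the number of sites.

Set $t=0$, and write $K=K'+(K-K')$ in each step. Split each term at its
first step $(u,v)$ that carries the factor $K-K'$. If the first part of
the walk has local times $t$, the remainder sums to
$\mathcal Z_t[S_v\bar S_y]$.

The model at $t$ has the reduced couplings
$K_{uv}\sqrt{(1-t_u)(1-t_v)}$. Ginibre's inequality therefore gives
\begin{equation}
\mathcal Z_t[S_v\bar S_y]\le\mathcal Z_t\,\langle S_v\bar S_y\rangle,
\qquad
\frac{\partial}{\partial K_{uv}}\ln\frac{\mathcal Z_t}{\mathcal Z_0}\le0 .
\end{equation}
By the second inequality, $\mathcal Z_t/\mathcal Z_0$ is at most its value
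at $K'$. By Eq.~(\ref{walk}), the first parts then sum to at most
$\langle S_x\bar S_u\rangle'$. Likewise, the terms with no factor $K-K'$
sum to at most $\langle S_x\bar S_y\rangle'$. This proves Eq.~(\ref{lieb})
for the classical model.

Applying it on $\Lambda\times\mathbb Z_p$ and letting $p\to\infty$, we get
\begin{align}
\langle S_x(\tau)\bar S_y(\tau')\rangle\le{}&
\langle S_x(\tau)\bar S_y(\tau')\rangle'
+\sum_{(u,v)}\frac{K_{uv}-K'_{uv}}2\nonumber\\
&\times\int_0^1 ds\,\langle S_x(\tau)\bar S_u(s)\rangle'
\langle S_v(s)\bar S_y(\tau')\rangle .
\end{align}
Integration over $\tau$ and $\tau'$ gives Eq.~(\ref{lieb}), by invariance
under time translations. If $K'$ is obtained by removing the bonds at $x$,
only $u=x$ contributes. Bounding the primed factor by one gives
Eq.~(\ref{onesite}).

\subsection{The Messager--Miracle-Sol\'e inequality}

Let the graph be symmetric under a reflection $\sigma$ in a plane through
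sites or through midpoints of bonds, and let $x,y$ lie on the same side.
Following Ref.~\cite{MMP}, write $\theta_z=a_z+b_z$ and
$\theta_{\sigma z}=a_z-b_z$, with $b_z=0$ on the plane. A bond and its
image contribute $2K_{uv}\cos(a_u-a_v)\cos(b_u-b_v)$ to the exponent. A
bond within the plane contributes half of this, and a bond from $z$ to
$\sigma z$ contributes $K_{z,\sigma z}(2\cos^2b_z-1)$. Moreover,
\begin{equation}
\langle S_x\bar S_y\rangle-\langle S_x\bar S_{\sigma y}\rangle
=2\langle\cos(a_x-a_y)\sin b_x\sin b_y\rangle .
\end{equation}
The right side expands with nonnegative coefficients into integrals of
monomials in $\cos a_z$, $\sin a_z$, $\cos b_z$ and $\sin b_z$. All these
integrals are nonnegative, so
$\langle S_x\bar S_{\sigma y}\rangle\le\langle S_x\bar S_y\rangle$.

For spatial reflections of $\Lambda\times\mathbb Z_p$ the inequality
passes to $G_{\mathbb Z^3}$. Coordinate planes show that
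$G_{\mathbb Z^3}(0,x)$ is nonincreasing in each $|x_i|$. Diagonal planes
show that it does not increase under
$(x_i,x_j)\to(x_i+1,x_j-1)$ when $x_i\ge x_j$. These two facts give
Eq.~(\ref{mms}).

\end{document}
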